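\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[The Bennett--Siksek theorem]{A simpler proof of the Bennett--Siksek theorem\\ on Erd\H{o}s--Selfridge curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bennett and Siksek proved that, for fixed $k\ge 2$, the equation
$$
x(x+1)\cdots(x+k-1)=y^\ell
$$
has only finitely many solutions with $x,y\in\Q$, $y\ne0$, $\ell\ge2$ and
$(k,\ell)\ne(2,2)$, and that $\log\ell<3^k$ whenever $\ell$ is prime.
We simplify their proof. Our argument bounds $\ell$ for all $k\ge3$ at once,
and needs neither the computer-assisted solution of the equation for $k\le34$
nor explicit estimates from analytic number theory.
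\end{abstract}
\maketitle

\section{Introduction}

By a celebrated theorem of Erd\H{o}s and Selfridge \cite{ErSe}, no positive
integers $x$ and $y$ satisfy
\begin{equation}\label{main-eq}
x(x+1)\cdots(x+k-1)=y^\ell
\end{equation}
when $k,\ell\ge2$. Rational solutions are much harder to control. Faltings'
theorem \cite{Fal} deals with only one pair $(k,\ell)$ at a time, while the
bound for the exponent due to Schinzel and Tijdeman \cite{ST} concerns integral
points. Already for $k=2$ and odd $\ell$, the problem is Fermat's Last Theorem.

Sander \cite{Sa} proposed a conjectural list of the rational solutions with
$y\ne0$, according to which there are none with $\ell\ge4$. After some
corrections to the list, his conjecture was confirmed for $k\le 34$ in a series
of papers \cite{Sa,LaSa,BBGH,GHP}. The last of these, by Gy\H{o}ry, Hajdu and
Pint\'er, solves a large number of ternary equations and makes essential use of
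a computer. For arbitrary $k$, Bennett and Siksek \cite{BS} obtained the
following result.

\begin{thm}[Bennett--Siksek]\label{main-thm}
Fix an integer $k\ge2$. Only finitely many triples
$(x,y,\ell)\in\Q\times\Q\times\Z$ with $y\ne0$, $\ell\ge2$ and
$(k,\ell)\ne(2,2)$ satisfy \eqref{main-eq}. In every such triple with $\ell$
prime, $\log\ell<3^k$.
\end{thm}

Their method was adapted to products with missing factors by Das, Laishram and
Saradha \cite{DLS} and by Edis \cite{Ed}. For sufficiently large $k$, recent
preprints go further, by considerably longer arguments: Das and Pratt \cite{DP}
improve the bound for $\ell$, and Xu \cite{Xu} proves Sander's conjecture.

The purpose of this note is to give a simpler proof of Theorem~\ref{main-thm}.
The underlying strategy remains that of \cite{BS}: one finds a Frey curve with
multiplicative reduction at a prime $p\in(k/2,k]$ which disappears upon level
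lowering. The identity \eqref{quad} below also comes from that paper, and the
theorems of Faltings, Mazur and Ribet and the modularity theorem are still
needed. Three other parts of the original proof are removed.
\begin{enumerate}
\item[(a)] In \cite{BS}, the range $k\le34$ is referred to
\cite{Sa,LaSa,BBGH,GHP}. We use none of these papers. A single argument bounds
$\ell$ for every $k\ge3$.
\item[(b)] In \cite{BS}, one passes to an equation in integers, extracts
$\ell$-th power free parts, builds a ternary equation in each of three cases,
and then removes common factors while preserving four conditions (compare
\cite[Section 3]{DP}). We need only write down one rational number $t$, for which
there are two cases. Putting $t$ in lowest terms does the rest.
\item[(c)] The bound $3^k$ is deduced in \cite{BS} by a numerical calculation
from Martin's estimate \cite{Ma} for the number of newforms and Schoenfeld's
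estimate \cite{Sc} for Chebyshev's function, the latter depending on computed
zeros of the zeta function. We use the classical formula for the genus of
$X_0(M)$ and an elementary inequality of Hanson \cite{Ha}.
\end{enumerate}
We also include the deduction of finiteness from the bound for prime exponents,
which is left implicit in \cite{BS}. Throughout, $p$ and $q$ denote primes.

\section{Reduction to a Product of Two Factors}

\begin{lem}\label{lem:two}
Let $k\ge3$, let $p$ be the largest prime not exceeding $k$, and let $\ell>k$ be
prime. If \eqref{main-eq} has a rational solution with $y\ne0$, then there is a
rational number $t\ne0,-1$ such that
\begin{equation}\label{cond}
\ord_p\bigl(t(t+1)\bigr)\ne0
\qquad\text{and}\qquad
\ell\mid\ord_q\bigl(t(t+1)\bigr)\quad\text{for all } q\ge p.
\end{equation}
\end{lem}

\begin{proof}
For any prime $q$, the $q$-adic valuations of the $k$ factors $x+i$ add up to a
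multiple of $\ell$. If $\ord_q(x)<0$, they are all equal. Otherwise they are
non-negative, and are positive exactly when $i\equiv-x\pmod q$. As $\ell\nmid k$,
we see in both cases that
\begin{equation}\label{obs}
\text{if at most one of these valuations is positive, then $\ell$ divides them all.}
\end{equation}
This applies to every $q>p$, since then $q>k$.

Now take $q=p$. As $p\le k$, some factor has non-zero valuation. If at most one
valuation is positive, let $t$ and $t+1$ be two adjacent factors, one of which
has non-zero valuation. Their valuations cannot have opposite signs, so
\eqref{cond} follows from \eqref{obs}.

Otherwise, since $k<2p$ by Bertrand's postulate, exactly two factors, $u$ and
$u+p$, have positive valuation, and the rest are $p$-adic units. We put
\begin{equation}\label{quad}
t=\frac{u(u+p)}{p-1},\qquad\text{so that}\qquad t+1=\frac{(u+1)(u+p-1)}{p-1}.
\end{equation}
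Here $u+1$ and $u+p-1$ are among the remaining factors. Hence
$\ord_p(t(t+1))=\ord_p(y^\ell)>0$, while \eqref{obs} takes care of all $q>p$.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}

We shall use the following standard facts.
\begin{enumerate}
\item[(I)] \emph{Frey curves} \cite{DK,Kraus}. Let $A,B,C$ be non-zero, pairwise
coprime integers with $A+B+C=0$, $A\equiv-1\pmod 4$ and $B$ even. The curve
$Y^2=X(X-A)(X+B)$ has conductor $2^r\prod_{q\mid ABC,\,q>2}q$ with $r\le5$. Its
minimal discriminant has valuation $2\ord_q(ABC)$ at each odd prime $q$.
\item[(II)] \emph{Level lowering} (\cite[Theorem 1]{Mazur}, \cite{BCDT} and
\cite{Ribet}; see \cite{Siksek} for an account). Let $E/\Q$ be an elliptic curve
with conductor $N$ and minimal discriminant $\Delta$, and let $\ell>163$ be
prime. Let $N_0$ be the quotient of $N$ by the product of those $q\,\|\,N$ for
which $\ell\mid\ord_q(\Delta)$. Then there are a weight $2$ newform $f$ on
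$\Gamma_0(N_0)$, with Fourier coefficients $c_n$, and a prime $\lambda\mid\ell$
of its coefficient field, such that at each $q\nmid\ell N_0$ the Galois module
$E[\ell]$ is unramified, with trace of Frobenius congruent to $c_q$ modulo
$\lambda$.
\item[(III)] \emph{Hecke operators} (\cite[Chapters 3, 5 and 6]{DS} and
\cite[Th\'eor\`eme 8.2]{De}). Let $M>1$ and $p\nmid M$. The characteristic
polynomial of $T_p$ on $S_2(\Gamma_0(M))$ has integer coefficients, and its
roots have absolute value at most $2\sqrt p$. Its degree is the genus $g$ of
$X_0(M)$. As this curve has at least two cusps, the genus formula gives
$g\le\frac{M}{12}\prod_{q\mid M}(1+1/q)$.
\end{enumerate}

Consider first a solution of \eqref{main-eq} with $y\ne0$ and $\ell$ prime. If
$k=2$ and $\ell$ is odd, the reasoning for \eqref{obs} applies at every prime.
Then $x$ and $x+1$ are non-zero $\ell$-th powers, contrary to Fermat's Last
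Theorem \cite{Wi}. In proving that $\log\ell<3^k$, we may therefore assume that
$k\ge3$ and, of course, that $\ell>\max\{k,163\}$. Take $p$ and $t$ as in
Lemma~\ref{lem:two}, and set
\[
P=\prod_{q\le p}q,\qquad M=\frac{16P}{p}=32\prod_{2<q<p}q.
\]

Write $t=a/s$ in lowest terms. The integers $a$, $s$ and $-(a+s)$ are non-zero
and pairwise coprime, with sum zero. Call them $A,B,C$ in such a way that $B$
is even, and change all three signs if need be to make $A\equiv-1\pmod4$. Let
$E$ be the curve in (I). Since $t(t+1)=a(a+s)/s^2$, the valuation
$\ord_q(t(t+1))$ equals $\ord_q(ABC)$ or $-2\ord_q(ABC)$. By \eqref{cond}, we
thus have $p\mid ABC$ and $\ell\mid\ord_q(ABC)$ for all $q\ge p$. In the
notation of (II), it follows that $p\,\|\,N$ and $N_0\mid M$.

As $E$ has multiplicative reduction at $p$, it is isomorphic over $\Q_p$ to a
Tate curve or to the unramified quadratic twist of one \cite[Chapter V]{Si}.
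The trace of Frobenius at $p$ on $E[\ell]$ is therefore $\epsilon(p+1)$ for some
$\epsilon=\pm1$, and (II) gives $c_p\equiv\epsilon(p+1)\pmod\lambda$. Now $f$
lies in $S_2(\Gamma_0(M))$ and $p\nmid M$, so $c_p$ is a root of the
characteristic polynomial $\Phi$ of $T_p$ on this space. Hence $\ell$ divides
the integer $\Phi(\epsilon(p+1))$. This integer is non-zero by (III), because
$p+1>2\sqrt p$, and so
\[
\log\ell\le g\log(p+1+2\sqrt p)=2g\log(1+\sqrt p)\le2g\sqrt p .
\]
To estimate $g$, we enlarge a product over odd primes to a telescoping product
over odd integers:
\[
\prod_{2<q<p}\Bigl(1+\frac1q\Bigr)^2\le\prod_{2<q<p}\frac{q+1}{q-1}
\le\prod_{j=1}^{(p-3)/2}\frac{j+1}{j}<\frac p2 .
\]
Thus $g\le\frac{M}{12}\cdot\frac32\sqrt{p/2}=P\sqrt{2/p}$, and
\[
\log\ell\le2\sqrt2\,P<3P .
\]
If $k\ge9$, then $3P$ divides $\lcm(1,2,\dots,k)$, which is less than $3^k$ by
Hanson's inequality \cite[Theorem 1]{Ha}. If $k\le8$, then $p$ is $3$, $5$ or
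$7$, and $3P$ is $18$, $90$ or $630$ respectively, which is less than $3^p$.
This proves that $\log\ell<3^k$.

It remains to deduce finiteness. Given a triple $(x,y,\ell)$ as in the theorem,
choose a divisor $m$ of $\ell$ as follows: a prime if $k\ge3$, and an odd prime
or $4$ if $k=2$. Then $(x,z)=(x,y^{\ell/m})$ is a rational point, with $z\ne0$,
on the curve
\[
x(x+1)\cdots(x+k-1)=z^m .
\]
By what we have proved, $m$ belongs to a finite set depending only on $k$, and
$m=4$ if $k=2$. The curve has genus $\frac12\bigl((k-1)(m-1)+1-\gcd(k,m)\bigr)$
by the Riemann--Hurwitz formula. Apart from the four pairs $(k,m)$ below, this is
at least $2$, and Faltings' theorem \cite{Fal} shows that there are finitely
many rational points. For these four pairs, the points with $z\ne0$ map
injectively to an elliptic curve:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
(k,m)&(X,Y)&\text{elliptic curve}\\ \hline
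(2,4)&\bigl((x+1)/z^2,\ (x+1)/z^3\bigr)&Y^2=X^3-X\\
(3,2)&(x+1,\ z)&Y^2=X^3-X\\
(3,3)&\bigl(-z/(x+1),\ 1/(x+1)\bigr)&Y^2=X^3+1\\
(4,2)&(4+6/x,\ 6z/x^2)&Y^2=(X-1)(X^2-4)
\end{array}
\]
These are classical curves of rank zero (32A2, 36A1 and 24A1 in
\cite[Table 1]{Cr}). In all cases, then, $x$ is confined to a finite set.

Finally, fix $x$. The $2$-adic valuation of the left-hand side of
\eqref{main-eq} is negative if $\ord_2(x)<0$, and positive otherwise. Since
$\ell$ divides this non-zero integer, there are finitely many choices for
$\ell$, each allowing at most two values of $y$. \qed

\section{Concluding remark}

The proof of Lemma~\ref{lem:two} never looks at a prime below $p$. For $k\ge3$,
the bound $\log\ell<3^k$ therefore also holds for the rational solutions, with
$y\ne0$ and $\ell$ prime, of
$$
x(x+1)\cdots(x+k-1)=by^\ell ,
$$
whenever $b$ is a non-zero integer all of whose prime factors are smaller than
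the largest prime up to $k$. The case where they are at most $k/2$ was noted in
\cite{BS}.

\end{document}
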